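# A short existence proof for heat-conducting Johnson–Segalman fluids with stress diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bathory, Bulíček and Málek proved that the Navier–Stokes–Fourier equations coupled with the stress-diffusive Johnson–Segalman model have global weak solutions for large data. We prove their whole theorem, including the local energy equality, with one approximating sequence and one limit. Each time step consists of three decoupled coercive elliptic problems. The second law of thermodynamics keeps the elastic tensor positive definite, and completing a square keeps the temperature positive. Two hypotheses used in the original proof are not needed.

## 1. The theorem and what is new

### 1.1. Setting

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded connected Lipschitz domain with normal $\mathbf n$, and let $Q=(0,T)\times\Omega$. Write $\mathbb S$ and $\mathbb S_+$ for the symmetric and the positive definite matrices. A dot denotes the Euclidean product, and $Dv$, $Wv$ are the symmetric and skew parts of $\nabla v$. Fix $a\in\mathbb R$, $\alpha\ge0$ and $\mu,c_v>0$. The system is

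$$
\begin{aligned}
&\operatorname{div}v=0,\qquad \partial_tv+\operatorname{div}(v\otimes v-S)+\nabla\pi=g, && S=2\nu(\theta)Dv+2a\mu\theta B,\\
&\partial_tB+v\cdot\nabla B-\operatorname{div}(\lambda(\theta)\nabla B)+P(\theta,B)=LB+BL^T, && L=aDv+Wv,\\
&c_v(\partial_t\theta+v\cdot\nabla\theta)-\operatorname{div}(\kappa(\theta)\nabla\theta)=S\cdot Dv.
\end{aligned}
$$

The boundary conditions are $v\cdot\mathbf n=0$, $(S\mathbf n+\alpha v)_{\rm tan}=0$, and zero Neumann conditions for $B$ and $\theta$. Put

$$
f(B)=\mu(\operatorname{tr}B-d-\ln\det B),\qquad E=\tfrac12|v|^2+c_v\theta,\qquad \eta=c_v\ln\theta-f(B),
$$

$$
X=B^{-1/2}\nabla B\,B^{-1/2},\qquad \xi=\frac{2\nu}{\theta}|Dv|^2+\kappa|\nabla\ln\theta|^2+P\cdot f'(B)+\mu\lambda|X|^2 .
$$

Here $f\ge0$ and $f'(B)=\mu(I-B^{-1})$.

We assume that $\nu,\lambda,\kappa$ are continuous on $(0,\infty)$, that $P:(0,\infty)\times\mathbb S_+\to\mathbb S$ is continuous, and that

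$$C_0^{-1}\le\nu(\tau),\ \lambda(\tau),\ \frac{\kappa(\tau)}{1+\tau^r}\le C_0,\tag{H1}$$

$$|P(\tau,A)|\le C_0(1+|A|^{q+1}),\qquad P(\tau,A)\cdot A^{q-1}\ge C_0^{-1}|A|^{2q}-C_0,\tag{H2}$$

$$P(\tau,A)\cdot f'(A)\ge0,\tag{H3}$$

$$r>1-\frac2d,\qquad q>1+\frac{2}{r-1+2/d}.\tag{H4}$$

Primes on exponents denote Hölder conjugates. Set

$$s_*=r+1+\frac2d,\qquad p=\frac{d+2}{d},\qquad m=\min\Big\{2,\frac{4q}{q+2}\Big\}.$$

Then $p'=d/2+1\ge 2$, and (H4) says exactly that $q>1$ and $2q'<s_*$.

Let $W^{1,s}_{\mathbf n}$ be the space of $W^{1,s}$ vector fields tangent to $\partial\Omega$, and $V_s$ its divergence-free subspace. Put $V=V_2$, and let $H$ be the closure of $V$ in $L^2$. We abbreviate $L^s(0,T;\mathcal X)$ to $L^s(\mathcal X)$, and write $C_w(\mathcal X)$ for the weakly continuous functions on $[0,T]$.

Divergences always include the no-flux condition. Thus $\partial_tu+\operatorname{div}J\ge F$, with initial value $u_0$, means

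$$-\int_\Omega u_0\psi(0)-\int_Q(u\,\partial_t\psi+J\cdot\nabla\psi)\ge\int_QF\psi$$

for every Lipschitz $\psi\ge0$ with $\psi(T)=0$. Relations on $\Omega$ are likewise tested with Lipschitz functions $\phi\ge0$ that need not vanish on $\partial\Omega$.

**Theorem.** *Assume (H1)–(H4). Let $g\in L^2(Q)$, $v_0\in H$, $B_0\in L^q(\Omega;\mathbb S_+)$, $0<\theta_0\in L^1(\Omega)$ and $\eta_0=c_v\ln\theta_0-f(B_0)\in L^1(\Omega)$. Put $E_0=\frac12|v_0|^2+c_v\theta_0$. Then there is $(v,B,\theta):Q\to\mathbb R^d\times\mathbb S_+\times(0,\infty)$ with the following properties.*

**(a) Regularity.** *For every $\beta\in(0,1)$,*

$$
\begin{gathered}
v\in L^2(V)\cap C_w(H),\qquad \partial_tv\in L^p(V_{p'}^*),\\
B\in L^m(W^{1,m})\cap L^{2q}(Q)\cap C_w(L^q),\qquad \partial_tB\in\big(L^{2q'}(W^{1,2q'})\big)^*,\qquad X\in L^2(Q),\\
\theta\in L^\infty(L^1)\cap L^{s_*-\beta}(Q),\qquad B^{q/2},\ \theta^{(r+1-\beta)/2}\in L^2(W^{1,2}),\\
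\ln\theta,\ \ln\det B\in L^\infty(L^1)\cap L^2(W^{1,2}),\qquad \eta\in L^\infty(L^1)\cap L^m(W^{1,m}).
\end{gathered}
$$

**(b) Balance laws.** *For all $\varphi\in L^{p'}(V_{p'})$ and all matrix fields $A\in L^{2q'}(W^{1,2q'})$,*

$$\langle\partial_tv,\varphi\rangle+\int_Q(S-v\otimes v)\cdot\nabla\varphi+\alpha\int_0^T\!\!\int_{\partial\Omega}v\cdot\varphi=\int_Qg\cdot\varphi,\tag{1}$$

$$\langle\partial_tB,A\rangle+\int_Q(\lambda\nabla B-B\otimes v)\cdot\nabla A=\int_Q(LB+BL^T-P)\cdot A.\tag{2}$$

*With initial values $c_v\theta_0$ and $\eta_0$,*

$$\partial_t(c_v\theta)+\operatorname{div}(c_v\theta v-\kappa\nabla\theta)\ge S\cdot Dv,\tag{3}$$

$$\partial_t\eta+\operatorname{div}\big(\eta v-\kappa\nabla\ln\theta+\lambda\nabla f(B)\big)\ge\xi.\tag{4}$$

*For a.e. $t$,*

$$\int_\Omega E(t)+\alpha\int_0^t\!\!\int_{\partial\Omega}|v|^2=\int_\Omega E_0+\int_0^t\!\!\int_\Omega g\cdot v.\tag{5}$$

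**(c) Initial data.** *As $t\to0+$, we have $(v,B,\theta)(t)\to(v_0,B_0,\theta_0)$ in $L^2\times L^q\times L^1$. Also $\liminf\int_\Omega\eta(t)\phi\ge\int_\Omega\eta_0\phi$ for all Lipschitz $\phi\ge0$.*

**(d) Pressure and local energy.** *If $d\le3$ and $\Omega$ is of class $C^{1,1}$, there is $\pi\in L^p(Q)$ such that (1), with $S-\pi I$ in place of $S$, holds for all $\varphi\in L^{p'}(W^{1,p'}_{\mathbf n})$. Moreover, for all Lipschitz $\psi$ with $\psi(T)=0$,*

$$
-\int_\Omega E_0\psi(0)-\int_Q\Big(E\,\partial_t\psi+(Ev+\pi v-Sv-\kappa\nabla\theta)\cdot\nabla\psi\Big)+\alpha\int_0^T\!\!\int_{\partial\Omega}|v|^2\psi=\int_Qg\cdot v\,\psi.\tag{6}
$$

Since $\theta$ and $\eta$ are defined only for a.e. $t$, their limits in (c) are taken outside a null set of times, or equivalently for suitable representatives.

### 1.2. Previous results

This theorem, under somewhat stronger hypotheses, is Theorem 3.1 of Bathory, Bulíček and Málek [1]. We use the numbering of the arXiv version. The right side of (6) is omitted in the statement there. This is a misprint, as the term appears in [1, (1.12)] and is forced by (5).

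Purely spherical elastic response was treated earlier in [4]. Later papers treat heat-conducting Giesekus fluids without stress diffusion, in two dimensions [6] and in three [7]. The latter assumes a bounded shear modulus and bounded conductivity. The paper [17] treats a Hookean model with small energy. None of these contains the theorem above, and to my knowledge [1] is its only proof.

The proof in [1] uses an eigenvalue cut-off, an $(r+2)$-Laplacian and two Galerkin levels. Its intermediate limit needs Minty's method, parabolic minimum and maximum principles, and chain rules for time derivatives in intersections of Bochner spaces. It also uses the matrix inequalities of [2]. Part (d) needs a further approximation, whose solvability is obtained by reference to [5].

### 1.3. What is new

We replace that construction by a single semi-implicit time discretization, which rests on three observations.

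1. The sublevel sets of $f$ are compact convex subsets of $\mathbb S_+$. Transport and diffusion preserve them, and by (H3) relaxation does not increase $f$ to first order. Hence $P$ can be treated explicitly and needs no modification.
2. The heat source has the form $\theta(|Y|^2-b)$, where $b$ does not involve $\nabla v$. Hence it too can be treated explicitly without losing positivity.
3. The velocity is computed in the full space $V$, and the kinetic energy lost in a step is returned as heat. Hence the same sequence yields both (5) and (6).

There is no intermediate limit, and convexity replaces every chain rule in time.

The result is also slightly stronger. The tensor $B_0$ is attained in $L^q$ rather than $L^{q-\varepsilon}$. We use the coercivity condition [1, (3.7)] for one exponent only, and we do not use [1, (3.8)] or [1, (3.10)].

The last of these requires, for some $\omega>0$, that $P(\tau,B)x\cdot x\le0$ whenever $Bx\cdot x\le\omega|x|^2$. It fails for the basic example $P=B^{q+1}-B^q$, which satisfies (H2) and (H3). To see this, take $B=\operatorname{diag}(\omega/2,\Lambda,1,\dots,1)$ and $x=e_1+\sqrt{\omega/(2\Lambda)}\,e_2$ with $\Lambda$ large.

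**Credits.** The chain of estimates in Section 4 is that of [1], with a temperature test function of Boccardo–Gallouët type [3]. Time discretization goes back to Rothe, and smoothing the transporting velocity to Leray. Invariant convex sets are classical [18]. Returning numerical dissipation to the internal energy is known from numerical schemes [12]. The pressure estimate follows [5]. Strict convexity is used for strong convergence in the spirit of [16] and [1].

## 2. Tools

Besides basic measure theory, Sobolev space theory, and the Lax–Milgram and Schauder theorems, we use the following standard facts. Norms $\|\cdot\|_s$ and $\|\cdot\|_{k,s}$ are Lebesgue and Sobolev norms on $\Omega$.

**(F1)** The Korn, Poincaré and trace inequalities [11, 13]:
$$\|v\|_{1,2}\le C(\|Dv\|_2+\|v\|_2),\quad \|u\|_{1,2}\le C(\|\nabla u\|_2+\|u\|_1),\quad \|u\|^2_{L^2(\partial\Omega)}\le C\|u\|_2\|u\|_{1,2}.$$

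**(F2)** For $\rho\ge0$ and $\gamma\ge1$,
$$\int_\Omega\rho^{\gamma+2/d}\le C\|\rho\|_1^{2/d}\|\rho^{\gamma/2}\|_{1,2}^2.$$
For $d\ge3$ this follows from the Hölder and Sobolev inequalities. For $d=2$, apply $W^{1,1}\subset L^2$ to $\rho^{(\gamma+1)/2}$.

**(F3)** Let $\mathcal V$ be the divergence-free fields in $C_c^\infty(\Omega)$. For $1<s<\infty$, its closure in $L^s$ consists of all divergence-free $L^s$ fields with zero normal trace [10, §III.2].

**(F4)** Let $\mathcal X_0\subset\mathcal X\subset\mathcal X_1$ be Banach spaces, the first embedding compact. A bounded family in $L^1(\mathcal X_0)$ is relatively compact in $L^1(\mathcal X)$ if $\int_0^{T-\tau}\|u(t+\tau)-u(t)\|_{\mathcal X_1}dt\to0$ uniformly as $\tau\to0$ [14, Theorem 5]. For a step function, this integral is at most $\tau$ times the sum of the norms of its jumps.

**(F5)** At $A=\operatorname{diag}(\lambda_i)\in\mathbb S_+$, the derivative of the smooth map $A\mapsto A^\gamma$ multiplies the $(i,j)$ entry of the increment by $(\lambda_i^\gamma-\lambda_j^\gamma)/(\lambda_i-\lambda_j)$. This is read as $\gamma\lambda_i^{\gamma-1}$ if $\lambda_i=\lambda_j$ [8, Theorem V.3.3].

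**(F6)** Let $\Omega$ be $C^{1,1}$, $1<s<\infty$, and let $z\in L^s$ have mean zero. Then $\Delta u=z$, $\nabla u\cdot\mathbf n=0$ has a solution with $\|u\|_{2,s}\le C\|z\|_s$ [11, §2.4].

**Lemma 1 (a diffusion step).** *Let $h>0$, $w\in\mathcal V$, and let $\sigma$ be measurable and between two positive constants. Let $\tilde u$ be measurable with values in a compact convex subset $K$ of a Euclidean space. There is a unique $u\in W^{1,2}$ with*

$$\int_\Omega\Big(\frac{u-\tilde u}{h}+w\cdot\nabla u\Big)\cdot\zeta+\int_\Omega\sigma\nabla u\cdot\nabla\zeta=0\qquad\text{for all }\zeta\in W^{1,2}.\tag{7}$$

*It takes values in $K$. If $\Phi$ is smooth and convex near $K$, then*

$$\frac{\Phi(u)-\Phi(\tilde u)}h+\operatorname{div}\big(\Phi(u)w-\sigma\nabla\Phi(u)\big)+\sigma\nabla u\cdot\nabla\Phi'(u)\le0.\tag{8}$$

*If $K\subset(0,\infty)$, then (7) also has a $K$-valued solution with $\sigma=\kappa(u)$.*

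*Proof.* The transport term is skew, so Lax–Milgram gives $u$.

Suppose $K\subset\{x:e\cdot x\le c\}$. Testing with $ze$, where $z=(e\cdot u-c)_+$, gives $\int(z^2/h+\sigma|\nabla z|^2)\le0$. Thus $z=0$. As $K$ is a countable intersection of half-spaces, $u\in K$ a.e.

For (8), test with $\Phi'(u)\phi$ and use $\Phi(u)-\Phi(\tilde u)\le\Phi'(u)\cdot(u-\tilde u)$.

Finally, send $\bar u$ to the solution with $\sigma=\kappa(\bar u)$. This maps the closed convex set $L^2(\Omega;K)$ into a subset of itself that is bounded in $W^{1,2}$. If $\bar u_j\to\bar u$ in $L^2$, every weak $W^{1,2}$ limit of the images solves (7) with $\sigma=\kappa(\bar u)$. By uniqueness the map is continuous, and Schauder's theorem gives a fixed point. ∎

Put $\Psi(A)=\frac1q\operatorname{tr}A^q$, so that $\Psi'(A)=A^{q-1}$ and $\Psi(A)$ is comparable to $|A|^q$.

**Lemma 2 (matrix gradients).** *The functions $f$ and $\Psi$ are strictly convex on $\mathbb S_+$. Let $B\in W^{1,2}$ take values in a compact subset of $\mathbb S_+$, and put $\mathcal D=\nabla B\cdot\nabla B^{q-1}$. Then*

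$$\nabla B\cdot\nabla f'(B)=\mu|X|^2,\qquad|\nabla\ln\det B|\le\sqrt d\,|X|,\qquad|\nabla B^{q/2}|^2\le C\mathcal D.$$

*Moreover $|\nabla B|^2\le C\mathcal D+|X|^2$ if $q\ge2$, and $|\nabla B|^2\le C|B|^{2-q}\mathcal D$ if $q<2$.*

*Proof.* The first two formulas follow from $\partial B^{-1}=-B^{-1}\partial B\,B^{-1}$ and $\partial\ln\det B=\operatorname{tr}(B^{-1}\partial B)$.

At a given point, let $\lambda_i$ be the eigenvalues of $B$ and $\Lambda_{ij}=\max\{\lambda_i,\lambda_j\}$. Let $U_{ij}\in\mathbb R^d$ be the entries of $\nabla B$ in an orthonormal eigenbasis. For $\gamma>0$ and $0<t<1$, the quotient $(1-t^\gamma)/(1-t)$ lies between $1$ and $\gamma$. So the multiplier in (F5) is comparable to $\Lambda_{ij}^{\gamma-1}$.

Hence both $\mathcal D$ and $|\nabla B^{q/2}|^2$ are comparable to $\sum\Lambda_{ij}^{q-2}|U_{ij}|^2$, while $|X|^2\ge\sum\Lambda_{ij}^{-2}|U_{ij}|^2$. Now use $1\le\Lambda_{ij}^{q-2}+\Lambda_{ij}^{-2}$ if $q\ge2$, and $\Lambda_{ij}\le|B|$ if $q<2$. The same formulas show that both Hessians are positive definite. ∎

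**Lemma 3 (products).** *Let $c_n\to c$ in measure and $U_n\rightharpoonup U$ in $L^1(Q)$. If $c_nU_n$ is bounded in $L^s(Q)$, $1<s<\infty$, then $c_nU_n\rightharpoonup cU$ in $L^s(Q)$. The $c_n$ may be matrix-valued.*

*Proof.* Every subsequence has a further one along which $c_nU_n$ converges weakly and $c_n\to c$ a.e. By Egorov's theorem, outside a set of arbitrarily small measure $c$ is bounded and $c_n\to c$ uniformly. There the weak limit is $cU$. ∎

## 3. The scheme

We may assume $c_v=1$. Indeed, replace $(\theta,\mu,\kappa)$ by $(c_v\theta,\mu/c_v,\kappa/c_v)$ and rescale the temperature argument of the coefficients. This preserves the hypotheses, $S$, $E$ and the heat flux. It turns $(\eta,\xi)$ into $(\eta/c_v+\ln c_v,\ \xi/c_v)$.

Fix $n\in\mathbb N$. For a matrix $U$, let $[U]=U$ if $|U|\le n$, and $[U]=0$ otherwise.

### 3.1. Initial values and step size

Since $0\le f(B_0)\le\theta_0-\eta_0$, both $f(B_0)$ and $\ln\theta_0$ are integrable. Put $(\theta^0,B^0)=(\theta_0,B_0)$ where $|\ln\theta_0|+f(B_0)\le n$, and $(\theta^0,B^0)=(1,I)$ elsewhere. By dominated convergence, $\theta^0$, $\ln\theta^0$, $B^0$, $f(B^0)$ and $\Psi(B^0)$ converge in $L^1$ to their untruncated versions as $n\to\infty$. Choose $v^0\in\mathcal V$ with $\|v^0-v_0\|_2\le1/n$.

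Put
$$\ell=2\mu\sqrt d\,n+1,\qquad K=\{A\in\mathbb S_+:f(A)\le n+\ell T\}.$$
Sublevel sets of $f$ are convex. They are compact because $x-1-\ln x\to\infty$ at $0$ and at $\infty$. Let $M\ge e^n$ bound $|v^0|$ and the norms of all elements of $K$, and put
$$\Gamma=2n^2+C_0(1+M^{q+1}+|a|\mu nM).$$

None of these quantities depends on a step size. By Taylor's formula on compact sets, we can therefore choose $h=T/N$ so small that

$$h\le e^{-M},\qquad h\Gamma\le\tfrac12,\qquad\ln(1+hy)\ge hy-h/n\quad\text{for }|y|\le\Gamma,\tag{9}$$

and, for all $A\in K$, all $G\in\mathbb S$ with $|G|\le\Gamma$, and $\Phi\in\{f,\Psi\}$,

$$A+hG\in\mathbb S_+,\qquad\Phi(A+hG)\le\Phi(A)+h\,\Phi'(A)\cdot G+h/n.\tag{10}$$

### 3.2. One time step

We construct $(v^k,B^k,\theta^k)$ for $k\le N$ such that

$$v^k\in V,\qquad B^k\in\mathbb S_+,\quad f(B^k)\le n+\ell kh,\qquad\theta^k>0,\quad\ln\theta^k\in L^\infty(\Omega).\tag{11}$$

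This holds for $k=0$. Assume it for $k-1$. We drop the index $k$ and mark old values by a superscript minus. For example, $\nu^-=\nu(\theta^{k-1})$ and $P^-=P(\theta^{k-1},B^{k-1})$. Write $\delta u=(u-u^-)/h$, and let $\bar g$ be the mean of $g$ over $((k-1)h,kh)$.

**Velocity.** Since $V\subset L^{2p}$, (F3) gives $w\in\mathcal V$ with $\|w-v^-\|_{2p}\le1/n$. Put
$$\Sigma=[2a\mu\theta^-B^-],\qquad S=2\nu^-Dv+\Sigma.$$
By Korn's inequality and Lax–Milgram, there is $v\in V$ solving the linear problem

$$\int_\Omega\big(\delta v\cdot\varphi+(S-v\otimes w)\cdot\nabla\varphi-\bar g\cdot\varphi\big)+\alpha\int_{\partial\Omega}v\cdot\varphi=0\qquad\text{for all }\varphi\in V.\tag{12}$$

**Elastic tensor.** With $L=aDv+Wv$, put
$$Z=[LB^-],\qquad G=Z+Z^T-P^-,\qquad\tilde B=B^-+hG.$$
Then $|G|\le\Gamma$, and $Z=\chi LB^-$ with $\chi\in\{0,1\}$. For every real $\gamma$,

$$(B^-)^{\gamma-1}\cdot(Z+Z^T)=2a\chi\,Dv\cdot(B^-)^\gamma.\tag{13}$$

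This vanishes for $\gamma=0$. Hence, by (H3),
$$f'(B^-)\cdot G=2\mu\operatorname{tr}Z-P^-\cdot f'(B^-)\le\ell-1.$$
By (10), $\tilde B$ takes values in the compact convex set $\{f\le n+\ell kh\}$. Let $B$ solve (7) with $\tilde u=\tilde B$ and $\sigma=\lambda^-$. By Lemma 1, $B$ takes values in the same set.

**Temperature.** Completing the square gives

$$S\cdot Dv=\theta^-(|Y|^2-b),\qquad Y=\frac{4\nu^-Dv+\Sigma}{\sqrt{8\nu^-\theta^-}},\qquad b=\frac{|\Sigma|^2}{8\nu^-\theta^-}\le C_0|a|\mu\,|\Sigma|\,|B^-|.\tag{14}$$

Put
$$y=|[Y]|^2-b,\qquad F^*=S\cdot Dv+\frac{|v-v^-|^2}{2h}.$$
Then $|y|\le\Gamma$, and the integrable function $F^*$ dominates the bounded function $\theta^-y$. Truncating $F^*$ from above at a sufficiently high level gives a bounded $F$ with

$$\theta^-y\le F\le F^*,\qquad\|F^*-F\|_1\le1/n.\tag{15}$$

So $\tilde\theta=\theta^-+hF$ is bounded, and $\tilde\theta\ge(1+hy)\theta^-\ge\theta^-/2$. Let $\theta$ solve (7) with $\tilde u=\tilde\theta$ and $\sigma=\kappa(\theta)$. This proves (11) for $k$.

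### 3.3. Discrete balances

Write $\kappa=\kappa(\theta)$. By construction,

$$\delta B+\operatorname{div}(B\otimes w-\lambda^-\nabla B)=G,\qquad\delta\theta+\operatorname{div}(\theta w-\kappa\nabla\theta)=F.\tag{16}$$

Apply (8) with $\Phi=-\ln$ and $\Phi=f$, and use (9) and (10):

$$\delta\ln\theta+\operatorname{div}(w\ln\theta-\kappa\nabla\ln\theta)\ge\kappa|\nabla\ln\theta|^2+|[Y]|^2-b-\tfrac1n,\tag{17}$$

$$\delta f(B)+\operatorname{div}\big(f(B)w-\lambda^-\nabla f(B)\big)+\mu\lambda^-|X|^2+P^-\cdot f'(B^-)\le2\mu\operatorname{tr}Z+\tfrac1n.\tag{18}$$

For $\Phi=\Psi$, use (8), (10), (13) with $\gamma=q$, (H2) and Young's inequality:

$$\delta\int_\Omega\Psi(B)+c\int_\Omega\big(\mathcal D+|B^-|^{2q}\big)\le C\int_\Omega(1+|Dv|^2).\tag{19}$$

Here and below, $c,C>0$ do not depend on $n$ or $k$. Finally, since $\delta v\cdot v+S\cdot Dv=\delta(\frac12|v|^2)+F^*$, testing (12) with $v$ gives

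$$\delta\int_\Omega\tfrac12|v|^2+\int_\Omega F^*+\alpha\int_{\partial\Omega}|v|^2=\int_\Omega\bar g\cdot v.\tag{20}$$

Adding the temperature equation, we get

$$\delta\int_\Omega E+\alpha\int_{\partial\Omega}|v|^2=\int_\Omega\bar g\cdot v-\|F^*-F\|_1.\tag{21}$$

## 4. Uniform estimates

Regard all quantities as step functions of time, taking their $k$-th value on $((k-1)h,kh]$. "Bounded" now means bounded independently of $n$. Since $hM^s\le C_s$ by (9), a time shift is harmless:

$$\int_Q|v^-|^s\le\int_Q|v|^s+C_s,\qquad\int_Q(\theta^-)^s\le\int_Q\theta^s+C_s,\qquad\int_Q|B|^s\le\int_Q|B^-|^s+C_s.$$

**Step 1: energy.** Summing (21) shows that $\mathcal E=\max_k\int_\Omega E^k$ satisfies $\mathcal E\le C+C\mathcal E^{1/2}$. So $v$ is bounded in $L^\infty(L^2)$ and $\theta$ in $L^\infty(L^1)$.

**Step 2: velocity and elastic tensor.** We have $F^*\ge c|Dv|^2-C|\Sigma|^2$. For every $\epsilon>0$, Young's inequality gives
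$$|\Sigma|^2\le\epsilon|B^-|^{2q}+C_\epsilon(\theta^-)^{2q'}.$$
Add a small fixed multiple $\epsilon_0$ of (19) to (20), and then choose $\epsilon$ small. With $\mathcal L=\frac12|v|^2+\epsilon_0\Psi(B)$, this gives

$$\delta\int_\Omega\mathcal L+c\int_\Omega\big(|Dv|^2+\mathcal D+|B^-|^{2q}\big)\le C\int_\Omega\big(1+|\bar g|^2+(\theta^-)^{2q'}\big).\tag{22}$$

Put $\rho=1+\theta$ and $\Theta=\int_Q\rho^{2q'}$, which is finite by (11). Summing (22) yields

$$\sup_t\int_\Omega\mathcal L+\int_Q\big(|Dv|^2+\mathcal D+|B^-|^{2q}+|\Sigma|^2\big)\le C\Theta.\tag{23}$$

**Step 3: temperature.** Let $0<\beta<1$ and $\gamma=r+1-\beta$. The function $\Phi(\tau)=-(1+\tau)^{1-\beta}$ is convex, decreasing and 1-Lipschitz on $(0,\infty)$. Since $F\ge-\theta^-b\ge-C|\Sigma|^2$, we have $\Phi(\tilde\theta)\le\Phi(\theta^-)+Ch|\Sigma|^2$. By (H1),
$$\kappa\,\Phi''(\theta)|\nabla\theta|^2\ge c_\beta|\nabla\rho^{\gamma/2}|^2.$$
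Integrate (8) over $\Omega$ and sum over $k$. With Step 1 and (23), we obtain
$$\int_Q|\nabla\rho^{\gamma/2}|^2\le C_\beta\Big(1+\int_Q|\Sigma|^2\Big)\le C_\beta\Theta.$$
Now apply (F2). Since $\gamma+2/d=s_*-\beta$, the lower-order term $\int_Q\rho^\gamma$ is absorbed by Young's inequality. Thus

$$\int_Q\big(\rho^{s_*-\beta}+|\nabla\rho^{\gamma/2}|^2\big)\le C_\beta\int_Q\rho^{2q'}.\tag{24}$$

By (H4), some $\beta$ satisfies $s_*-\beta>2q'$. For this $\beta$, (24) and Young's inequality give $\Theta\le C$. Hence the left sides of (23) and (24) are bounded, the latter for every $\beta\in(0,1)$.

**Step 4: logarithms and gradients.** The functions $b$ and $\operatorname{tr}Z$ are now bounded in $L^1(Q)$. Integrate and sum (17) and (18), using (H3) and $|\ln\theta|\le2\theta-\ln\theta$:

$$\sup_t\int_\Omega\big(|\ln\theta|+f(B)\big)+\int_Q\big(\kappa|\nabla\ln\theta|^2+|[Y]|^2+|X|^2+P^-\cdot f'(B^-)\big)\le C.\tag{25}$$

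By (F1) and Lemma 2, the functions $v$, $\ln\theta$, $\ln\det B$ and $B^{q/2}$ are bounded in $L^2(W^{1,2})$. So is $\theta^{\gamma/2}$, because
$$|\nabla\theta^{\gamma/2}|\le C\big(|\nabla\ln\theta|+|\nabla\rho^{\gamma/2}|\big).$$
Lemma 2 also bounds $B$, and hence $f(B)$, in $L^m(W^{1,m})$. For $q<2$ this uses Hölder's inequality with $\frac1m=\frac{2-q}{4q}+\frac12$.

**Step 5: fluxes and sources.** We say "bounded in $L^{s+}$" for a bound in some Lebesgue space on $Q$ with exponent larger than $s$. Hölder's inequality gives the following.

- By (F2) with $\rho=|v|^2$ and $\gamma=1$, the fields $v$ and $w$ are bounded in $L^{2p}$, where $2p>2$. The functions $\theta$, $\ln\theta$ and $f(B)$ are bounded in $L^2$, so their products with $w$ are bounded in $L^{1+}$.
- Since $s_*>2q'$, the stress $\Sigma$ is bounded in $L^{2+}$. Hence $S$ and $\sqrt{\theta^-}\,Y$ are bounded in $L^2$, while $b$ and $\theta^-b$ are bounded in $L^{1+}$.
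- The terms $LB^-$, $P^-$, $B\otimes w$ and $\nabla B$ are bounded in $L^{2q/(q+1)}$. This exponent is conjugate to $2q'$.
- For $\beta<2/d$, the inequality $\kappa|\nabla\theta|\le C\rho^{(r+1+\beta)/2}|\nabla\rho^{\gamma/2}|$ bounds $\kappa\nabla\theta$ and $\nabla\theta$ in $L^{1+}$. Since $\sqrt\kappa$ is bounded in $L^{2+}$, (25) bounds $\kappa\nabla\ln\theta$ in $L^{1+}$.

Finally, $F$ is bounded in $L^1(Q)$, because $F\ge-C|\Sigma|^2$ and $\int_QF=\int_\Omega(\theta^N-\theta^0)$.

## 5. The limit: proof of (a) and (b)

We restore the index $n$ and pass to subsequences without comment. Symbols without $n$ now refer to the limit.

**Strong convergence.** By (12), (16) and Step 5, $\delta v_n$ is bounded in $L^1(V_{p'}^*)$, and $\delta B_n$, $\delta\theta_n$ are bounded in $L^1((W^{1,\infty})^*)$. Apply (F4) to
$$V\subset H\subset V_{p'}^*\qquad\text{and}\qquad W^{1,1}\subset L^1\subset(W^{1,\infty})^*.$$
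The map $H\to V_{p'}^*$ is injective by (F3). We obtain $(v_n,B_n,\theta_n)\to(v,B,\theta)$ in $L^1(Q)$ and a.e. By continuity of translations in $L^1$, the triple $(w_n,B_n^-,\theta_n^-)$ has the same limit, in $L^1(Q)$ and a.e.

Fatou's lemma and (25) show that $\theta>0$ and $B\in\mathbb S_+$ a.e. All the bounds of Section 4 pass to the limit. This proves (a), apart from the time derivatives and weak continuity.

By Vitali's theorem:

- $v_n\to v$ in $L^s(Q)$ for $s<2p$, and $\theta_n^-\to\theta$ in $L^{2q'}(Q)$;
- $\ln\theta_n\to\ln\theta$, $f(B_n)\to f(B)$ and $E_n\to E$ in $L^1(Q)$.

By the trace inequality, $v_n\to v$ in $L^2((0,T)\times\partial\Omega)$. Also $\bar g_n\to g$ in $L^2(Q)$.

**The cut-offs disappear.** The bracket $[\,\cdot\,]$ was applied to $2a\mu\theta_n^-B_n^-$, to $L_nB_n^-$ and to $Y_n$. The first two are bounded in $L^1$. For the third, $\theta_n^-|Y_n|^2$ is bounded in $L^1$ and
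$$\{|Y_n|>n\}\subset\{\theta_n^-|Y_n|^2>n\}\cup\{\theta_n^-<1/n\}.$$
So each bracket is multiplication by a factor that tends to $1$ in measure.

**Weak convergence.** The gradients of $v_n$, $B_n$, $\theta_n$, $\ln\theta_n$ and $f(B_n)$ are bounded in $L^{1+}$, so they converge weakly to the gradients of the limits. Put $\Sigma=2a\mu\theta B$, and define $Y$ and $b$ by (14) with $\theta$ in place of $\theta^-$.

Every flux in (12) and (16)–(18) is a sum of terms $c_nU_n$, where $c_n$ converges in measure and $U_n$ is either $1$ or one of these gradients. The same is true of $G_n$, $Z_n$, $b_n$ and $\theta_n^-b_n$. By Step 5 and Lemma 3, they all converge weakly in $L^1(Q)$ to the corresponding expressions in $(v,B,\theta)$, without cut-offs.

Likewise, Lemma 3 gives the following weak limits in $L^2(Q)$:
$$[Y_n]\rightharpoonup Y,\qquad\sqrt{\theta_n^-}\,[Y_n]\rightharpoonup\sqrt\theta\,Y,\qquad\sqrt{\kappa_n}\,\nabla\ln\theta_n\rightharpoonup\sqrt\kappa\,\nabla\ln\theta,\qquad\sqrt{\lambda_n^-}\,X_n\rightharpoonup\sqrt\lambda\,X.$$
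The integrals of their squares against any bounded $\psi\ge0$ are therefore lower semicontinuous. The same holds for $P_n^-\cdot f'(B_n^-)\ge0$, by Fatou's lemma.

**Time differences.** Suppose $u_n\to u$ in $L^1(Q)$ and $u_n^0\to u_0$ in $L^1(\Omega)$. Let $\psi$ be Lipschitz and zero for $t\ge T$. Then

$$
\int_Q\delta u_n\,\psi=-\int_Qu_n\frac{\psi(t+h)-\psi(t)}h-\frac1h\int_0^h\!\!\int_\Omega u_n^0\psi\ \longrightarrow\ -\int_Qu\,\partial_t\psi-\int_\Omega u_0\psi(0).\tag{26}
$$

Both $v_n$ and $v_n^0$ converge in $L^2$, and both $B_n$ and $B_n^0$ converge in $L^q$. For these, (26) also holds when $\psi$ is a Lipschitz function of time multiplied by an element of $V_{p'}$ or $W^{1,2q'}$, respectively.

**The equations.** Pass to the limit in (12) and in the first equation of (16), using these product test functions. By Step 5, $v$ and $B$ are absolutely continuous with values in $V_{p'}^*$ and $(W^{1,2q'})^*$. They start from $v_0$ and $B_0$, their derivatives lie in the spaces stated in (a), and (1) and (2) follow by density.

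Since $v\in L^\infty(H)$ and $B\in L^\infty(L^q)$, both are weakly continuous in these spaces [15, Lemma III.1.4]. The set $\{A\in L^q(\Omega;\mathbb S_+):\int_\Omega f(A)\le C\}$ is convex and, by Fatou's lemma, closed. It is thus weakly closed, so $B(t)$ is positive definite a.e. for every $t$.

In the second equation of (16), use $F_n\ge\theta_n^-|[Y_n]|^2-\theta_n^-b_n$. Since $\theta(|Y|^2-b)=S\cdot Dv$, the limit is (3). The limits of (17) and (18) are

$$\partial_t\ln\theta+\operatorname{div}(v\ln\theta-\kappa\nabla\ln\theta)\ge\kappa|\nabla\ln\theta|^2+\frac{2\nu}\theta|Dv|^2+2a\mu B\cdot Dv,\tag{27}$$

$$\partial_tf(B)+\operatorname{div}\big(f(B)v-\lambda\nabla f(B)\big)\le2a\mu B\cdot Dv-\mu\lambda|X|^2-P\cdot f'(B),$$

with initial values $\ln\theta_0$ and $f(B_0)$. Subtracting gives (4). Finally, (21) and (15) give (5). ∎

## 6. Initial data: proof of (c)

**Velocity and elastic tensor.** Sum (22) up to time $t$ and use Fatou's lemma. For $t$ outside a null set,
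$$\int_\Omega\mathcal L(t)\le\int_\Omega\big(\tfrac12|v_0|^2+\epsilon_0\Psi(B_0)\big)+C\int_0^t\!\!\int_\Omega\big(1+|g|^2+\theta^{2q'}\big).$$
Let $t_j\to0$ be such times, and write $B_j=B(t_j)$. Since $B_0^{q-1}\in L^{q'}$, weak continuity gives
$$\limsup_j\int_\Omega\Big(\tfrac12|v(t_j)-v_0|^2+\epsilon_0\big(\Psi(B_j)-\Psi(B_0)-B_0^{q-1}\cdot(B_j-B_0)\big)\Big)\le0.$$
Both terms are nonnegative. Hence $v(t_j)\to v_0$ in $L^2$, and $\int\Psi(B_j)\to\int\Psi(B_0)$.

Along a subsequence the second term tends to zero a.e., so $B_j\to B_0$ a.e. by strict convexity. Fatou's lemma, applied to
$$C\big(\Psi(B_j)+\Psi(B_0)\big)-|B_j-B_0|^q\ge0,$$
gives $B_j\to B_0$ in $L^q$. The sequence $t_j$ was arbitrary. Weak continuity and lower semicontinuity of norms then remove the exceptional times.

**Entropy.** All fluxes and sources in (4) and (27) are integrable. Test these inequalities with approximations of $\mathbf 1_{[0,t]}\phi$, where $t$ is a Lebesgue point of $\eta$ and $\ln\theta$ as $L^1$-valued functions. For every Lipschitz $\phi\ge0$ we get

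$$\liminf_{t\to0}\int_\Omega\eta(t)\phi\ge\int_\Omega\eta_0\phi,\qquad\liminf_{t\to0}\int_\Omega\phi\ln\theta(t)\ge\int_\Omega\phi\ln\theta_0.\tag{28}$$

**Temperature.** By (5) and the convergence of $v(t)$, we have $\int\theta(t)\to\int\theta_0$. Since $x-1-\ln x\ge(\sqrt x-1)^2$,
$$\mathcal R(u,\phi):=\int_\Omega\Big(u-\phi-\phi\ln\frac u\phi\Big)\ge\|\sqrt u-\sqrt\phi\|_2^2.$$
For Lipschitz $\phi$ with $\inf\phi>0$, (28) gives $\limsup_{t\to0}\mathcal R(\theta(t),\phi)\le\mathcal R(\theta_0,\phi)$. Thus
$$\limsup_{t\to0}\|\sqrt{\theta(t)}-\sqrt{\theta_0}\|_2\le2\,\mathcal R(\theta_0,\phi)^{1/2}.$$
By approximation with Lipschitz functions taking values in $[1/j,j]$, this also holds for $\phi_j=\max\{1/j,\min\{\theta_0,j\}\}$. The integrand of $\mathcal R(\theta_0,\phi_j)$ tends to zero pointwise and is at most $\theta_0+|\ln\theta_0|$. Hence $\sqrt{\theta(t)}\to\sqrt{\theta_0}$ in $L^2$, and so $\theta(t)\to\theta_0$ in $L^1$. ∎

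## 7. Pressure and local energy: proof of (d)

Fix $n$ and $k$. The left side of (12) defines a bounded functional $\mathcal F$ on $W^{1,2}_{\mathbf n}$. It vanishes on $V$, the kernel of the divergence. By (F6), the divergence maps $W^{1,2}_{\mathbf n}$ onto the mean-zero functions in $L^2$. Hence there is a mean-zero $\pi\in L^2(\Omega)$ with

$$\mathcal F(\varphi)=\int_\Omega\pi\operatorname{div}\varphi\qquad\text{for all }\varphi\in W^{1,2}_{\mathbf n}.\tag{29}$$

For mean-zero $z\in L^{p'}$, take $\varphi=\nabla u$ with $u$ from (F6). Since $\int\delta v\cdot\nabla u=0$, duality gives
$$\|\pi\|_p\le C\big(\|v\otimes w\|_p+\|S\|_2+\|v\|_{1,2}+\|\bar g\|_2\big).$$
So $\pi_n$ is bounded in $L^p(Q)$, and a subsequence converges weakly to some $\pi$. Passing to the limit in (29) as in Section 5 gives $\partial_tv\in L^p((W^{1,p'}_{\mathbf n})^*)$ and the momentum equation with pressure.

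For Lipschitz $\phi$, the field $\phi v_n$ is admissible in (29). Use it as a test function and add the temperature equation of (16) tested with $\phi$:

$$
\int_\Omega\delta E_n\,\phi-\int_\Omega\big(E_nw_n+\pi_nv_n-S_nv_n-\kappa_n\nabla\theta_n\big)\cdot\nabla\phi+\alpha\int_{\partial\Omega}|v_n|^2\phi=\int_\Omega(\bar g_n\cdot v_n+F_n-F_n^*)\phi.
$$

For $d\le3$ we have $2p>3>p'$. Thus $v_n$ and $w_n$ converge to $v$ in $L^3(Q)$, and hence in $L^{p'}(Q)$. It follows that $|v_n|^2w_n$, $\pi_nv_n$ and $S_nv_n$ converge weakly in $L^1(Q)$ to $|v|^2v$, $\pi v$ and $Sv$. The other fluxes and the boundary term were treated in Section 5, and $F_n-F_n^*\to0$ in $L^1(Q)$ by (15).

Take $\phi=\psi(t)$, integrate in time and use (26). This gives (6) and completes the proof of the theorem. ∎

The use of Navier slip to obtain an integrable pressure, and with it a local energy equality, goes back to [5] and [9].
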